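\documentclass[aps,pre,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Minimal dissipation behind the peaks of a power spectral density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dechant has shown that the power spectral density $S(\omega)$ of an observable with range $\Delta z$, evaluated at one frequency, bounds the entropy production of a Markov process from below.
We derive a bound to which arbitrarily many frequencies contribute additively.
It contains the earlier bound as a limit and can exceed it by an arbitrarily large factor.
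For a single peak, we raise the coefficient of the entropy estimate from $2$ to the optimal value $\pi^2/2$, and obtain two-sided bounds on the spectrum that involve neither the spectral gap nor the high-frequency asymptote.
We then determine, to leading order in the peak heights, the least entropy production compatible with any finite set of peaks.
It lies between $4$ and $\pi^2/2$ times $\sum_k \omega_k^2 S(\omega_k)/\Delta z^2$ and takes the upper value for rationally independent frequencies.
The bounds hold for diffusion and jump processes, without assumptions on line shapes, noise strength or eigenfunctions.
\end{abstract}

\maketitle

Many experiments on small nonequilibrium systems record a single scalar signal and summarize it by its power spectral density (PSD).
Most methods for estimating the entropy production rate $\sigma$ need more than this.
Uncertainty relations need a current \cite{Bar15,Gin16}, response relations need a perturbation \cite{Har05,Zhe26,Kwo26}, and asymmetry bounds need two observables \cite{Ohg23,Shi23,Rau26,Ma26}.
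The variance sum rule \cite{DiT24} is formulated for the coordinates of the system rather than for an unknown function of them.

Another approach starts from the slowest oscillating eigenvalue $-\gamma+i\Omega$ of the generator.
The conjecture $\sigma\geq\Omega^2/\gamma$ \cite{Obe22} holds for weakly noisy limit cycles and for linear dynamics \cite{San25,Nag26}, but is false in general \cite{Shi26}.
Its replacements in Refs.~\cite{Gu26,CZhe26}, like the decomposition of dissipation into oscillatory modes \cite{Sek26}, involve eigenfunctions that the PSD does not reveal.

The work closest to ours is that of Dechant \cite{Dec23psd}.
For an observable $z$ with steady-state variance $V$, he proved
\begin{align}
S_-\equiv\frac{2V}{C^\infty+\omega^2C^0}\leq S(\omega)\leq C^0C^\infty S_-\equiv S_+ . \label{old-two}
\end{align}
The constants obey $C^0\leq1/\lambda^*$ and $2VC^\infty\leq D_0+\Delta z^2\sigma/2$, where $\lambda^*$ is the gap of the symmetrized generator, $\Delta z$ is the range of $z$, and $D_0=\lim_{\omega\to\infty}\omega^2S(\omega)$.
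This gives
\begin{align}
\sigma&\geq\frac{2}{\Delta z^2}\big(\omega^2S(\omega)-D_0\big), \label{old-peak}\\
\sigma&\geq\frac{2}{\Delta z^2}\Big(\frac{4V^2}{S(0)}-D_0\Big). \label{old-zero}
\end{align}
The second estimate goes back to Ref.~\cite{Dec23}; zero-frequency bounds for jump processes are developed in Ref.~\cite{Mae26}.
To our knowledge, these are the best general estimates in terms of the PSD and $\Delta z$.
They leave open whether the costs of several peaks add up, and what the true cost of even one peak is.

We answer both questions in this Letter.
Let $K(t)$ be the autocovariance of $z$, whose Fourier transform is $S(\omega)$.
For a time $T>0$, define
\begin{subequations}\label{defs}
\begin{align}
\Psi_T(\omega)&=-2\int_0^\infty\! dt\,\min(t/T,1)\,e^{i\omega t}\dot K(t),\\
R_T(\omega)&=\frac{|\Psi_T(\omega)|^2}{S(\omega)},\qquad D_T=\frac{V-|K(2T)|}{T}.
\end{align}
\end{subequations}
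All three quantities are determined by the PSD.
Our first main result is that, for any finite set of real frequencies,
\begin{align}
\sigma\geq\frac{2}{\Delta z^2}\bigg(\frac1\Lambda\sum_kR_T(\omega_k)-D_T\bigg). \label{main-sum}
\end{align}
Here $\Lambda$ is the largest eigenvalue of the matrix $\sinc[(\omega_j-\omega_k)T/2]$, with $\sinc x=\sin(x)/x$.
It equals $1$ if all frequency differences are multiples of $2\pi/T$, and it always tends to $1$ as $T\to\infty$.

For one frequency and $T\to0$, \eqref{main-sum} becomes
\begin{align}
\sigma\geq\frac{2}{\Delta z^2}\bigg(\omega^2S+\frac{(2V-\omega\tilde S)^2}{S}-D_0\bigg), \label{T-zero}
\end{align}
where $\tilde S(\omega)=2\int_0^\infty dt\,\sin(\omega t)K(t)$ is the Hilbert transform of the PSD.
This adds a nonnegative term to \eqref{old-peak} and reduces to \eqref{old-zero} at $\omega=0$.
Once optimized over $T$ and the frequencies, \eqref{main-sum} is therefore never weaker than either.
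At fixed $T$, a high peak has $R_T\simeq\omega^2S$, so its cost adds to that of the other peaks.

A single frequency allows a better coefficient.
Our second main result is that, for $\omega>0$ and $0<T\leq\pi/\omega$,
\begin{align}
\sigma\geq\frac{2}{\Delta z^2}\,\frac{R_T(\omega)-D_T}{\sinc^2(\omega T/2)} . \label{main-single}
\end{align}
The coefficient grows from $2$ at $T=0$ to $\pi^2/2$ at $T=\pi/\omega$.
The latter choice yields the two-sided bound
\begin{subequations}\label{main-two}
\begin{gather}
\frac{4b(\omega)^2}{W(\omega)}\leq S(\omega)\leq\frac{W(\omega)}{\omega^2},\\
W(\omega)=\frac{2}{\pi^2}\Delta z^2\sigma+\Big(4+\frac1\pi\Big)\omega V,
\end{gather}
\end{subequations}
in which
\begin{align}
b(\omega)=\frac1\pi\Var\bigg(\omega\int_0^{\pi/\omega}dt\,\cos(\omega t)\,z(t)\bigg) \label{b-def}
\end{align}
measures the power in a broad band around $\omega$.
Neither $\lambda^*$ nor $D_0$ appears in \eqref{main-two}.
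Its upper half gives a larger estimate of $\sigma$ than \eqref{old-peak} whenever $\omega S(\omega)\geq7.3\,V$.
For a damped cosine, this takes only $1.2$ periods per decay time.
The new coefficient is also available with exactly the data that enter \eqref{old-peak}:
\begin{align}
\sqrt\sigma\geq\frac{\pi}{\sqrt2\,\Delta z}\Big(\sqrt{\omega^2S(\omega)}-2\pi\sqrt{D_0}\Big). \label{same-data}
\end{align}

Our third main result identifies the best possible bound for high peaks.
Fix distinct frequencies $\omega_1,\ldots,\omega_n>0$ and heights $P_k>0$.
Let $\sigma_{\min}(\bm P)$ be the infimum of $\sigma$ over all processes and all observables of range at most $\Delta z$ such that $\omega_k^2S(\omega_k)\geq P_k$ for every $k$.
For weights $\theta_k\geq0$ with $\sum_k\theta_k=1$, define
\begin{align}
m_T(\bm\theta)=\max_{|\bm u|=1}\bigg(\int_0^T\!\frac{dt}{T}\Big|\re\sum_k\sqrt{\theta_k}\,u_ke^{i\omega_kt}\Big|\bigg)^2, \label{m-def}
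\end{align}
where $\bm u\in\mathbb C^n$.
With $m_\infty=\lim_{T\to\infty}m_T$, set
\begin{align}
\sigma_*(\bm P)=\frac{2}{\Delta z^2}\max_{\bm\theta}\frac{\sum_k\theta_kP_k}{m_\infty(\bm\theta)} . \label{sigma-star}
\end{align}
For every $\varepsilon>0$ there is a constant $c$, depending only on $\varepsilon$ and the frequencies, such that for all $\bm P$
\begin{align}
\frac{\sigma_*(\bm P)}{1+\varepsilon}-c\leq\sigma_{\min}(\bm P)\leq\sigma_*(\bm P). \label{main-min}
\end{align}
For commensurate frequencies one may take $\varepsilon=0$.
In all cases, $\sigma_{\min}/\sigma_*\to1$ as $\sum_kP_k\to\infty$, and
\begin{align}
\frac{4}{\Delta z^2}\sum_kP_k\leq\sigma_*(\bm P)\leq\frac{\pi^2}{2\Delta z^2}\sum_kP_k . \label{main-range}
\end{align}
The right-hand inequality is an equality for one peak, and more generally for rationally independent frequencies.
The left-hand constant is approached by a long series of odd harmonics.

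Finally, we sharpen \eqref{old-two} itself to
\begin{align}
(S-S_-)(S_+-S)\geq\big(\tilde S-\omega C^0S_-\big)^2 . \label{disk}
\end{align}
This remains true when $C^0$ and $C^\infty$ are replaced by upper bounds (Appendix S~IV), and it is an equality for two families of linear systems (Appendix S~V).

\textit{Markov dynamics and PSD.}
We treat two classes of steady states, with all variables even under time reversal and $k_\text{B}=1$.
Steady-state averages are written $\av{\ldots}$.
The first class consists of the diffusions
\begin{align}
\dot{\bm x}=\bm F(\bm x)+\sqrt{2\bm B}\,\bm\xi(t) \label{langevin}
\end{align}
in $\mathbb R^d$ or on a torus, with unit white noise $\bm\xi$ and a positive definite matrix $\bm B$.
If $p$ is the steady-state density and $\bm\nu=\bm F-\bm B\nabla\ln p$, then $\sigma=\av{\bm\nu\cdot\bm B^{-1}\bm\nu}$.
We assume that $\lambda^*>0$, although its value plays no role.
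We also make the usual assumption that $\bm F$ and $z$ are smooth and that integration by parts produces no boundary terms.

The second class consists of irreducible jump processes on finitely many states, with rate $k_{xy}$ from $x$ to $y$ and steady state $p_x$.
For these, $\sigma=\sum_{x\neq y}p_xk_{xy}\ln[p_xk_{xy}/(p_yk_{yx})]$.
In both classes we may assume $\sigma<\infty$.

Let $\cL$ be the backward generator and $(f,h)=\av{f^*h}$.
The adjoint $\cL^\dagger$ generates the time-reversed process, which has the same $\sigma$ and the same $K(t)$.
We write $\cE(f)=-\re(f,\cL f)\geq0$ for the Dirichlet form.
The observable is a real, nonconstant function of the state, shifted so that
\begin{align}
|z|\leq a\equiv\Delta z/2 .
\end{align}
With $\delta z=z-\av z$, we have $K(t)=(\delta z,e^{t\cL}z)$ for $t\geq0$, and
\begin{align}
G(\omega)\equiv\int_0^\infty dt\,e^{i\omega t}K(t)=\tfrac12\big(S+i\tilde S\big).
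\end{align}
Moreover, $D_0=-2\dot K(0^+)=2\cE(z)$, which is the limit of $D_T$ as $T\to0$.

\textit{Filtered observables and bounds.}
Appendix S~I shows that there is a function $s(x)\geq0$ with $\av s\leq\sigma$ such that, for all complex functions $f$ and $h$,
\begin{align}
|(f,\cL h)|^2\leq\cE(f)\big[\cE(h)+\av{s|h|^2}\big]. \label{basic}
\end{align}
For $h=z$, this is in essence the estimate behind Refs.~\cite{Dec23psd,Dec23}.
The new step is to use the whole family of conditional averages $\zeta_t=e^{t\cL}z$.
They satisfy $|\zeta_t(x)|\leq a$ for all $t$ and $x$.
Their Fourier coefficients
\begin{align}
h_\omega(x)=\frac1T\int_0^Tdt\,e^{i\omega t}\zeta_t(x) \label{h-def}
\end{align}
are therefore constrained jointly at every point $x$, wherever the dissipation takes place.

We pair $h_\omega$ with
\begin{align}
f_\omega=\int_0^\infty dt\,e^{-i\omega t}e^{t\cL^\dagger}\delta z ,
\end{align}
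which solves $(i\omega-\cL^\dagger)f_\omega=\delta z$ and satisfies $(f_\omega,\delta z)=G$.
Taking the real part of the inner product of the first relation with $f_\omega$ gives $\cE(f_\omega)=S(\omega)/2$.
This is positive because $f_\omega$ is not constant.
The left-hand side of \eqref{basic} is measurable as well, since
\begin{align}
(f_\omega,\cL h_\omega)&=\int_0^T\!\frac{dt}{T}\int_0^\infty\! dt'\,e^{i\omega(t+t')}\dot K(t+t')\nonumber\\
&=-\tfrac12\Psi_T(\omega).
\end{align}
Hence
\begin{align}
R_T(\omega)\leq2\av{s|h_\omega|^2}+2\cE(h_\omega). \label{one-filter}
\end{align}

To control the last term, we use $\partial_t\Var(\zeta_t)=-2\cE(\zeta_t)$.
Since $K(2T)=(e^{T\cL^\dagger}\delta z,e^{T\cL}\delta z)$, at least one of $e^{T\cL}z$ and $e^{T\cL^\dagger}z$ has variance no smaller than $|K(2T)|$.
All our claims are invariant under time reversal, so we may assume that the first one does.
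Then
\begin{align}
\frac2T\int_0^Tdt\,\cE(\zeta_t)=\frac{V-\Var(\zeta_T)}{T}\leq D_T . \label{energy}
\end{align}

The Gram matrix of the functions $e^{i\omega_kt}$ with respect to $dt/T$ on $[0,T]$ is unitarily equivalent to the sinc matrix that defines $\Lambda$.
Bessel's inequality thus reads
\begin{align}
\sum_k\bigg|\int_0^T\frac{dt}{T}\,e^{i\omega_kt}g(t)\bigg|^2\leq\Lambda\int_0^T\frac{dt}{T}\,|g(t)|^2 .
\end{align}
Taking $g(t)=\zeta_t(x)$ gives $\sum_k|h_{\omega_k}(x)|^2\leq\Lambda a^2$.
Taking for $g$ the components of $\bm B^{1/2}\nabla\zeta_t(\bm x)$, or the differences $\zeta_t(y)-\zeta_t(x)$ for a jump process, gives $2\sum_k\cE(h_{\omega_k})\leq\Lambda D_T$ by \eqref{energy}.
Summing \eqref{one-filter} over the frequencies now proves \eqref{main-sum}.
As $T\to0$, $\Psi_T$ tends to $2V+2i\omega G=2V-\omega\tilde S+i\omega S$, which gives \eqref{T-zero}.

Bessel's inequality uses only the mean square of $\zeta_t(x)$ over time.
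To use the full constraint $|\zeta_t(x)|\leq a$, we write
\begin{align}
\Big(\sum_k\theta_k|h_{\omega_k}|^2\Big)^{1/2}&=\max_{|\bm u|=1}\re\sum_k\sqrt{\theta_k}\,u_kh_{\omega_k}\nonumber\\
&\leq a\sqrt{m_T(\bm\theta)},
\end{align}
where we inserted \eqref{h-def} and used that $\zeta_t$ is real.
Each frequency separately obeys $2\cE(h_\omega)\leq D_T$, so \eqref{one-filter} yields
\begin{align}
\sigma\geq\frac{2}{\Delta z^2}\,\frac{\sum_k\theta_kR_T(\omega_k)-D_T}{m_T(\bm\theta)} . \label{weighted}
\end{align}
For one frequency and $\omega T\leq\pi$, the average of $|\cos|$ is largest when the window is centered on a maximum.
Thus $m_T=\sinc^2(\omega T/2)$, which proves \eqref{main-single}.

It remains to relate $R_T$ to the height of a peak.
In Appendix S~II we show that, for $\omega>0$,
\begin{align}
R_T(\omega)\geq\omega^2S(\omega)-2\omega V(2+\omega T), \label{R-height}
\end{align}
and derive Eqs.~(\ref{main-two}) and (\ref{same-data}) from finer estimates at $T=\pi/\omega$.
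Because $R_T$ is even in $\omega$, each peak can be used twice in \eqref{main-sum}, at $\pm\omega_k$.
This is the origin of the constant $4$ in \eqref{main-range}.

For $T>0$, an integration by parts expresses $\Psi_T$ through $K$ rather than $\dot K$.
Since correlations decay exponentially, Eqs.~(\ref{main-sum}), (\ref{main-single}), (\ref{main-two}) and (\ref{weighted}) extend by mean-square approximation to all bounded measurable observables.
This includes thresholded diffusive signals, for which $D_0=\infty$ and Eqs.~(\ref{old-peak}) and (\ref{old-zero}) give no information.

\textit{Systems with minimal dissipation.}
Consider \eqref{langevin} for $d$ angles of period $2\pi$, with
\begin{align}
\bm F=\bm v,\qquad\bm B=\frac{\bm v\bm v^\text{T}}{\sigma_0}+\eta\bm 1, \label{torus}
\end{align}
where $\bm v\neq0$ is constant and $\sigma_0,\eta>0$.
For small $\eta$, the noise acts mainly along the flow.
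The steady state is uniform, so $\bm\nu=\bm v$ and
\begin{align}
\sigma=\big(1/\sigma_0+\eta/|\bm v|^2\big)^{-1}<\sigma_0 . \label{torus-sigma}
\end{align}
The plane waves $e^{i\bm q\cdot\bm x}$ are eigenfunctions of $\cL$ with eigenvalues $i\bm q\cdot\bm v-\gamma_{\bm q}$, where $\gamma_{\bm q}=(\bm q\cdot\bm v)^2/\sigma_0+\eta|\bm q|^2$.
A trigonometric polynomial $z$ with coefficients $\hat z_{\bm q}$ therefore has the PSD
\begin{align}
S(\omega)=\sum_{\bm q\neq0}\frac{2\gamma_{\bm q}|\hat z_{\bm q}|^2}{\gamma_{\bm q}^2+(\omega-\bm q\cdot\bm v)^2} . \label{torus-psd}
\end{align}
Let $w(\Omega)$ be the sum of $|\hat z_{\bm q}|^2$ over the nonzero $\bm q$ with $\bm q\cdot\bm v=\Omega$.
Keeping only these terms, we find for $\Omega\neq0$
\begin{align}
\lim_{\eta\to0}\Omega^2S(\Omega)\geq2\sigma_0w(\Omega). \label{torus-peak}
\end{align}
Appendix S~III shows that a suitable $z$ makes this match \eqref{weighted}, which proves \eqref{main-min}.

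The same model shows how much is gained over the earlier bounds.
Fix $z$, set $\eta=\sigma_0^{-2}$ in a fixed unit of time, and let $\sigma_0\to\infty$.
The finitely many lines in \eqref{torus-psd} then separate.
As a result, $\Omega^2S(\Omega)/\sigma\to2w(\Omega)$ for $\Omega\neq0$, and $\sup_\omega\omega^2S(\omega)/\sigma$ tends to the largest of these values.
Discontinuous observables below stand for their Fej\'er means of high order, which are trigonometric polynomials bounded by the same $a$.

On a ring ($d=1$), the square wave $z=a\operatorname{sgn}\cos x$ has $w(v)=4a^2/\pi^2$.
Equation~(\ref{old-peak}) recovers the fraction $4/\pi^2$ of $\sigma$, while \eqref{main-two} recovers all of it.
Equation~(\ref{old-zero}) is also tight in this special case, but a slow component in the signal destroys that.

To see both effects, take $d=n+1$ and $\bm v=(\omega_1,\ldots,\omega_n,0)$ with rationally independent $\omega_k$.
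Divide the circle of the slow angle $x_{n+1}$ into $n$ arcs of relative length $(1-\alpha)/n$ and one of small relative length $\alpha$.
Set $z=a\operatorname{sgn}\cos x_k$ on the $k$th arc and $z=a$ on the last one.
The strongest oscillating lines have $w(\omega_k)=4a^2(1-\alpha)/(\pi^2n)$, so \eqref{old-peak} recovers at most the fraction $4/(\pi^2n)$ of $\sigma$.
Since $w(0)>0$, $S(0)$ diverges and the fraction recovered by \eqref{old-zero} vanishes.
By contrast, for large $T$, \eqref{main-sum} recovers the fraction $8(1-\alpha)/\pi^2$ and \eqref{weighted} recovers $1-\alpha$, for every $n$.

\textit{Discussion.}
Equation~(\ref{main-min}) settles, to leading order, what the heights of finitely many peaks and the range of the signal imply about dissipation.
Peaks at rationally independent frequencies have additive costs.
Resonances between the frequencies can lower the total, but at most by the factor $8/\pi^2$.

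Our results also give a generally valid form of the dissipation-coherence trade-off.
Suppose that $K(t)$ is the sum of $V_\Omega e^{-\gamma|t|}\cos\Omega t$ and a term with nonnegative spectrum.
Then $S(\Omega)\geq V_\Omega/\gamma$, and \eqref{main-two} with $V\leq\Delta z^2/4$ gives
\begin{align}
\sigma\geq\frac{\pi^2V_\Omega}{2\Delta z^2}\,\frac{\Omega^2}{\gamma}-5.4\,\Omega .
\end{align}
The cost conjectured in Ref.~\cite{Obe22} appears multiplied by a measurable visibility, which is $1$ for a square wave.
This is consistent with the counterexample of Ref.~\cite{Shi26}, whose oscillating mode has vanishing amplitude.

Some questions remain open.
Our optimality statements about $\sigma$ concern high peaks, and the additive corrections have not been optimized.
In particular, we have not decided whether \eqref{old-peak} stays true when $2$ is simply replaced by $\pi^2/2$.
We also do not claim that the lower half of \eqref{main-two} is optimal.
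If $\lambda^*$ is known and large, \eqref{disk} can be tighter than \eqref{main-two}, and it would be useful to find the minimal dissipation at a prescribed gap.

\appendix
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{section}.\arabic{equation}}
\renewcommand{\thesection}{S~\Roman{section}}

\section{Derivation of the basic inequality}

Split the generator as $\cL=-\cH+\cA$, where $\cH=-(\cL+\cL^\dagger)/2$ and $\cA=(\cL-\cL^\dagger)/2$.
Then $\cE(f)=(f,\cH f)$.
Both operators annihilate constants and map into the functions of zero mean, on which $\cH$ is invertible.
For such functions we use the standard dual norm \cite{Kom12}
\begin{align}
\|g\|_-^2=(g,\cH^{-1}g)=\sup_f\frac{|(f,g)|^2}{\cE(f)} . \label{dual}
\end{align}
Since $\cA$ is anti-Hermitian, $\re(h,\cA h)=0$ for every complex $h$.
Therefore
\begin{align}
\|\cL h\|_-^2=\cE(h)-2\re(h,\cA h)+\|\cA h\|_-^2=\cE(h)+\|\cA h\|_-^2 . \label{pyth}
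\end{align}
To prove \eqref{basic}, it suffices to show that $|(f,\cA h)|^2=|(\cA f,h)|^2\leq\cE(f)\av{s|h|^2}$.
This is a Cauchy-Schwarz estimate of the type used in Refs.~\cite{Dec23,Dec23psd,Shi23}.

For a diffusion, $\cA=\bm\nu\cdot\nabla$ and $\cE(f)=\av{\nabla f^*\cdot\bm B\nabla f}$.
Thus
\begin{align}
|(\cA f,h)|^2=\big|\av{h\,\bm\nu\cdot\nabla f^*}\big|^2\leq\cE(f)\,\av{|h|^2\,\bm\nu\cdot\bm B^{-1}\bm\nu},
\end{align}
and we take $s=\bm\nu\cdot\bm B^{-1}\bm\nu$, for which $\av s=\sigma$.

For a jump process, set $J_{xy}=p_xk_{xy}-p_yk_{yx}$ and $N_{xy}=p_xk_{xy}+p_yk_{yx}$.
The reversed process has the rates $p_yk_{yx}/p_x$, so
\begin{align}
(\cA f,h)=\frac12\sum_{x,y}J_{xy}\,(f_y-f_x)^*h_x,\qquad\cE(f)=\frac14\sum_{x,y}N_{xy}|f_y-f_x|^2,
\end{align}
where the sums run over ordered pairs $x\neq y$ with $N_{xy}>0$.
The Cauchy-Schwarz inequality gives the claim with $s_x=p_x^{-1}\sum_yJ_{xy}^2/N_{xy}$.
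Finally, $2(r-r')^2/(r+r')\leq(r-r')\ln(r/r')$ for $r,r'>0$, and hence
\begin{align}
\av s=\sum_{x,y}\frac{J_{xy}^2}{N_{xy}}\leq\frac12\sum_{x,y}J_{xy}\ln\frac{p_xk_{xy}}{p_yk_{yx}}=\sigma .
\end{align}

\section{Derivation of the bounds in terms of peak heights}

Let $\omega>0$ and $\psi(t)=(1-t/T)\sin\omega t$, which vanishes at $t=0$ and $t=T$.
We subtract from $\Psi_T$ its limit at $T=0$, whose imaginary part is $\omega S$, and integrate by parts.
This gives
\begin{align}
\im\Psi_T=\omega S+2\int_0^Tdt\,\psi\dot K=\omega S-2b_T,\qquad b_T\equiv\int_0^Tdt\,\dot\psi K .
\end{align}
Dropping the real part of $\Psi_T$, we obtain
\begin{align}
R_T\geq\frac{(\omega S-2b_T)^2}{S}=\omega^2S-4\omega b_T+\frac{4b_T^2}{S} . \label{R-b}
\end{align}
Since $|K|\leq V$ and $\int_0^Tdt\,|\dot\psi|\leq1+\omega T/2$, \eqref{R-height} follows.

From now on, let $T=\pi/\omega$.
For $0\leq y\leq\pi$, we have $2\int_0^{\pi-y}dx\,\cos x\cos(x+y)=(\pi-y)\cos y-\sin y$.
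The variance in \eqref{b-def} is therefore
\begin{align}
b=\int_0^\pi dy\,\Big[\Big(1-\frac y\pi\Big)\cos y-\frac{\sin y}{\pi}\Big]K(y/\omega)=b_T . \label{b-int}
\end{align}
In the frequency domain, the same variance reads
\begin{align}
b=\frac1\pi\int_{-\infty}^\infty\frac{d\omega'}{2\pi}\,S(\omega')\,I(\omega'/\omega)^2,\qquad I(r)=\int_{-\pi/2}^{\pi/2}dx\,\sin x\sin rx .
\end{align}
The Cauchy-Schwarz inequality and $\sinc\geq-1/4$ give $I(r)^2\leq(\pi^2/4)(1-\sinc\pi r)\leq5\pi^2/16<\pi$.
Hence $0\leq b\leq V$.
Combining \eqref{R-b} with \eqref{main-single}, we find
\begin{align}
\omega^2S+\frac{4b^2}{S}\leq\frac{2}{\pi^2}\Delta z^2\sigma+D_T+4\omega b . \label{pre-two}
\end{align}
Because $D_T\leq\omega V/\pi$, the right-hand side is at most $W$.
Each term on the left is then at most $W$, which is \eqref{main-two}.

To obtain \eqref{same-data}, we bound $D_T$ and $b$ through $D\equiv\cE(z)=D_0/2$.
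Let $U(t)=V-K(t)\geq0$.
Equation~(\ref{basic}) with $f=\delta z$ and $h=\zeta_t$ gives
\begin{align}
\dot U(t)\leq\sqrt{D\,[\cE(\zeta_t)+a^2\sigma]}\leq\tfrac12D+\tfrac12\cE(\zeta_t)+a\sqrt{\sigma D} . \label{U-dot}
\end{align}
From $\Var(z-\zeta_t)\geq0$ we get $\int_0^tdt'\,\cE(\zeta_{t'})=[V-\Var(\zeta_t)]/2\leq U(t)$.
Integrating \eqref{U-dot} thus yields $U(t)\leq\kappa t$ with $\kappa=D+2a\sqrt{\sigma D}$.
In particular, $D_T\leq U(2T)/T\leq2\kappa$.

The kernel in \eqref{b-int} has zero integral, so we may replace $K$ by $-U$ there.
Keeping only the positive contributions, we get
\begin{align}
\omega b\leq\kappa\bigg[\int_0^\pi dy\,\frac{y\sin y}{\pi}+\int_{\pi/2}^\pi dy\,y\Big(1-\frac y\pi\Big)|\cos y|\bigg]=\Big(\frac\pi4+\frac2\pi\Big)\kappa\leq\frac32\kappa .
\end{align}
Equation~(\ref{pre-two}) now gives
\begin{align}
\omega^2S\leq\frac{8a^2\sigma}{\pi^2}+16a\sqrt{\sigma D}+8D\leq\bigg(\frac{a\sqrt{8\sigma}}{\pi}+2\pi\sqrt{2D}\bigg)^2,
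\end{align}
which is \eqref{same-data}.

\section{Derivation of the minimal dissipation}

We first express $m_\infty$ as an average over a torus.
The additive group generated by $\omega_1,\ldots,\omega_n$ has a basis $\bm\varpi\in\mathbb R^r$ with rationally independent entries.
Thus $\omega_k=\bm q_k\cdot\bm\varpi$ with $\bm q_k\in\mathbb Z^r$.
By the Kronecker-Weyl theorem, the time average of a continuous function along $\bm\varphi=\bm\varpi t$ converges to its uniform average over the $r$-torus, which we denote by an overline.
For every $\bm c\in\mathbb C^n$, this gives
\begin{align}
\int_0^T\frac{dt}{T}\Big|\re\sum_kc_ke^{i\omega_kt}\Big|\;\longrightarrow\;\mathcal N(\bm c)\equiv\overline{\Big|\re\sum_kc_ke^{i\bm q_k\cdot\bm\varphi}\Big|} .
\end{align}
The left-hand side is Lipschitz in $\bm c$ with constant $\sqrt n$ for all $T$, so the convergence is uniform on the unit ball.
Therefore $m_T\to m_\infty$ uniformly in $\bm\theta$.
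Choosing for $\bm u$ a coordinate vector shows that
\begin{align}
m_\infty(\bm\theta)\geq\frac{4}{\pi^2}\max_k\theta_k\geq\frac{4}{\pi^2n} . \label{m-lower}
\end{align}
For a real function $g$, the mean $\overline{|g|}$ is the maximum of $\overline{\phi g}$ over real measurable $\phi$ with $|\phi|\leq1$.
Exchanging this maximum with the one over $\bm u$ gives
\begin{align}
m_\infty(\bm\theta)=\max_{|\phi|\leq1}\sum_k\theta_k|\hat\phi(\bm q_k)|^2, \label{m-dual}
\end{align}
where $\hat\phi$ denotes the Fourier coefficients of $\phi$.

\textit{Lower bound in \eqref{main-min}.}
By uniform convergence and \eqref{m-lower}, there is a $T$ such that $m_T\leq(1+\varepsilon)m_\infty$ for all $\bm\theta$.
For commensurate frequencies, a common period $T$ gives $m_T=m_\infty$.
We insert \eqref{R-height} into \eqref{weighted} and use $D_T\leq V/T$ and $V\leq\Delta z^2/4$.
Every admissible process then satisfies
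\begin{align}
(1+\varepsilon)\,m_\infty(\bm\theta)\,\sigma\geq\frac{2}{\Delta z^2}\sum_k\theta_kP_k-c_T,\qquad c_T=\max_k\omega_k(2+\omega_kT)+\frac1{2T} .
\end{align}
Taking the maximizing $\bm\theta$ of \eqref{sigma-star} proves the lower bound with $c=\pi^2nc_T/4$.

\textit{Upper bound in \eqref{main-min}.}
Consider the finite convex combinations of the vectors $(|\hat\phi(\bm q_k)|^2)_{k=1}^n$ with $|\phi|\leq1$.
Let $\mathcal K\subset\mathbb R^n$ be the closure of the set of vectors that lie componentwise below such a combination.
This set is closed and convex, and lowering a component of one of its points does not lead out of it.
A point outside $\mathcal K$ is therefore strictly separated from it by a linear form with nonnegative coefficients $\bm\theta$.
By \eqref{m-dual}, the supremum of this form on $\mathcal K$ is $m_\infty(\bm\theta)$.

By the definition of $\sigma_*$, the vector $\bm X=2\bm P/(\Delta z^2\sigma_*)$ obeys $\bm\theta\cdot\bm X\leq m_\infty(\bm\theta)$ for all $\bm\theta$.
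Hence $\bm X\in\mathcal K$.
For any $\sigma_0>\sigma_*$, there are thus finitely many functions $|\phi_j|\leq1$ and probabilities $\rho_j$ with
\begin{align}
a^2\sum_j\rho_j|\hat\phi_j(\bm q_k)|^2>\frac{P_k}{2\sigma_0}\qquad\text{for all }k . \label{mixture}
\end{align}

Take the model (\ref{torus}) with $d=r+1$, $\bm x=(\bm\varphi,y)$ and $\bm v=(\bm\varpi,0)$.
Divide the circle of $y$ into arcs of relative length $\rho_j$, and set $z=a\phi_j(\bm\varphi)$ on the $j$th arc.
The wave vectors with $\bm q\cdot\bm v=\omega_k$ are $(\bm q_k,l)$ with $l\in\mathbb Z$.
By Parseval's identity in $y$, $w(\omega_k)$ equals the left-hand side of \eqref{mixture}.
The Fej\'er means of $z$ are trigonometric polynomials bounded by $a$, and they converge to $z$ in mean square.
We can therefore replace $z$ by one of them and keep $2\sigma_0w(\omega_k)>P_k$ for all $k$.
For small enough $\eta>0$, \eqref{torus-peak} gives $\omega_k^2S(\omega_k)>P_k$, while $\sigma<\sigma_0$ by \eqref{torus-sigma}.
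Since $\sigma_0>\sigma_*$ was arbitrary, $\sigma_{\min}\leq\sigma_*$.

\textit{Proof of \eqref{main-range}.}
The right-hand inequality follows from \eqref{m-lower}.
For the left-hand one, the Cauchy-Schwarz inequality gives $\mathcal N(\bm c)^2\leq|\bm c|^2/2$.
Hence $m_\infty\leq1/(2n)$ for the weights $\theta_k=1/n$, and we insert these weights into \eqref{sigma-star}.

If the frequencies are rationally independent, we may take $\bm\varpi=(\omega_1,\ldots,\omega_n)$.
The torus average is then invariant under a common shift of all $n$ phases.
Averaging over this shift first, we find
\begin{align}
\mathcal N(\bm c)=\frac2\pi\,\overline{\Big|\sum_kc_ke^{i\varphi_k}\Big|}\leq\frac2\pi|\bm c| .
\end{align}
Thus $m_\infty=(4/\pi^2)\max_k\theta_k$, and equal weights give $\sigma_*=\pi^2\sum_kP_k/(2\Delta z^2)$.

Finally, let $\omega_k=(2k-1)\omega_1$ and $P_k=P_1/(2k-1)^2$.
The square wave has $|\hat\phi(2k-1)|^2=4P_k/(\pi^2P_1)$, so \eqref{m-dual} gives $\sigma_*\leq\pi^2P_1/(2\Delta z^2)$.
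Since $\sum_kP_k\to\pi^2P_1/8$ as $n\to\infty$, the constant $4$ cannot be increased.

\section{Sharpening of the two-constant bound}

In this and the next Appendix, $z$ need not be bounded.
By Eqs.~(\ref{dual}) and (\ref{pyth}), the constants of Ref.~\cite{Dec23psd} are
\begin{align}
VC^0=\|\delta z\|_-^2,\qquad VC^\infty=\cE(z)+\|\cA z\|_-^2=\|\cL z\|_-^2 .
\end{align}
Introduce the memory function $M=M'+iM''=V/G+i\omega$, whose real part is $M'=V\re G/|G|^2>0$.
Then $(f_\omega,\delta z)=G$ and $(f_\omega,-\cL z)=V+i\omega G=MG$.
For complex numbers $\alpha$ and $\beta$, we apply \eqref{dual} to $g=\alpha\,\delta z-\beta\cL z$ and $f=f_\omega$.
This gives
\begin{align}
|G|^2|\alpha+\beta M|^2\leq\re G\,\Big[VC^0|\alpha|^2+VC^\infty|\beta|^2+2(V-\chi)\re(\alpha^*\beta)\Big],
\end{align}
where $\chi=(\delta z,\cH^{-1}\cA z)$ is real.
Time reversal changes the sign of $\chi$ and leaves all the other quantities unchanged.
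Averaging the two inequalities removes $\chi$:
\begin{align}
M'\Big[C^0|\alpha|^2+C^\infty|\beta|^2+2\re(\alpha^*\beta)\Big]-|\alpha+\beta M|^2\geq0 .
\end{align}
The determinant of this Hermitian form, $(C^0M'-1)(C^\infty M'-|M|^2)-M''^2$, must be nonnegative.
Dividing it by $C^0M'$, we obtain
\begin{align}
M''^2\leq\Big(M'-\frac1{C^0}\Big)\big(C^\infty-M'\big). \label{M-disk}
\end{align}
At every frequency, $M$ therefore lies in the disk with diameter $[1/C^0,C^\infty]$.
Replacing $C^0$ and $C^\infty$ by upper bounds only enlarges this disk.
Circular bounds of this kind are familiar from self-adjoint problems such as the theory of composites \cite{Ber80,Mil80}; no self-adjointness is needed here.

Multiplying \eqref{M-disk} by $C^0|G|^2$ gives
\begin{align}
C^0|V+i\omega G|^2+C^\infty|G|^2\leq(C^0C^\infty+1)\,V\re G .
\end{align}
Inserting $2G=S+i\tilde S$, dividing by $C^\infty+\omega^2C^0$ and completing the square in $\tilde S$ yields \eqref{disk}.

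\section{Example: two-dimensional linear dynamics}

Take \eqref{langevin} in $\mathbb R^2$ with $\bm F=-\bm\Gamma\bm x$, $\bm B=(\bm\Gamma+\bm\Gamma^\text{T})/2$ and $z=x_1$.
The steady state is the standard Gaussian.
On the coefficient vectors of linear functions, $\cL$ acts as $-\bm\Gamma^\text{T}$ and $\cH$ acts as $\bm B$.
Consequently,
\begin{align}
C^0=(\bm B^{-1})_{11},\qquad C^\infty=(\bm\Gamma\bm B^{-1}\bm\Gamma^\text{T})_{11},\qquad M=\Gamma_{11}-\frac{\Gamma_{12}\Gamma_{21}}{\Gamma_{22}-i\omega} .
\end{align}
Prescribe positive constants with $\ell=C^\infty-1/C^0>0$.
For any $\gamma>0$, they are realized by each of the following two systems:
\begin{align}
\bm\Gamma&=\begin{pmatrix}1/C^0&\sqrt{\gamma\ell}\\-\sqrt{\gamma\ell}&\gamma\end{pmatrix}, & M&=\frac1{C^0}+\frac{\ell\gamma}{\gamma-i\omega},\\
\bm\Gamma&=\begin{pmatrix}C^\infty&\sqrt{\gamma\ell}\\\sqrt{\gamma\ell}&\gamma\end{pmatrix}, & M&=C^\infty-\frac{\ell\gamma}{\gamma-i\omega}.
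\end{align}
The first system is driven and the second is in equilibrium.
Both satisfy \eqref{M-disk}, and hence \eqref{disk}, with equality at all frequencies.
At fixed $\omega\neq0$, varying $\gamma$ traces out the two open semicircles that bound the disk.
It follows that the interval $[S_-,S_+]$ in \eqref{old-two} cannot be narrowed using $C^0$ and $C^\infty$ alone.

\begin{thebibliography}{99}
\bibitem{Bar15} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
\bibitem{Gin16} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. \textbf{116}, 120601 (2016).
\bibitem{Har05} T. Harada and S.-i. Sasa, Phys. Rev. Lett. \textbf{95}, 130602 (2005).
\bibitem{Zhe26} J. Zheng and Z. Lu, arXiv:2602.18631.
\bibitem{Kwo26} E. Kwon, H.-M. Chun, H. Park, and J. S. Lee, arXiv:2605.05038.
\bibitem{Ohg23} N. Ohga, S. Ito, and A. Kolchinsky, Phys. Rev. Lett. \textbf{131}, 077101 (2023).
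\bibitem{Shi23} N. Shiraishi, Phys. Rev. E \textbf{108}, L042103 (2023).
\bibitem{Rau26} P. Raux, A. M. Maier, and U. Seifert, Phys. Rev. E \textbf{114}, 054139 (2026).
\bibitem{Ma26} H. Ma, W. Zhang, and J. Gu, arXiv:2611.38858.
\bibitem{DiT24} I. Di Terlizzi \textit{et al.}, Science \textbf{383}, 971 (2024).
\bibitem{Obe22} L. Oberreiter, U. Seifert, and A. C. Barato, Phys. Rev. E \textbf{106}, 014106 (2022).
\bibitem{San25} D. Santolin and G. Falasco, Phys. Rev. Lett. \textbf{135}, 057101 (2025).
\bibitem{Nag26} R. Nagayama, A. Kolchinsky, and S. Ito, arXiv:2606.07263.
\bibitem{Shi26} N. Shiraishi, arXiv:2609.34352.
\bibitem{Gu26} J. Gu, Phys. Rev. E \textbf{113}, 064130 (2026).
\bibitem{CZhe26} C. Zheng, arXiv:2612.03519.
\bibitem{Sek26} D. Sekizawa, S. Ito, and M. Oizumi, Proc. Natl. Acad. Sci. U.S.A. \textbf{123}, e2530617123 (2026).
\bibitem{Dec23psd} A. Dechant, \textit{Thermodynamic constraints on the power spectral density in and out of equilibrium}, arXiv:2306.00417.
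\bibitem{Dec23} A. Dechant, J. Garnier-Brun, and S.-i. Sasa, Phys. Rev. Lett. \textbf{131}, 167101 (2023).
\bibitem{Mae26} Y. Maekawa and S. Ito, arXiv:2612.44216.
\bibitem{Kom12} T. Komorowski, C. Landim, and S. Olla, \textit{Fluctuations in Markov Processes} (Springer, 2012).
\bibitem{Ber80} D. J. Bergman, Phys. Rev. Lett. \textbf{44}, 1285 (1980).
\bibitem{Mil80} G. W. Milton, Appl. Phys. Lett. \textbf{37}, 300 (1980).
\end{thebibliography}

\end{document}
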